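\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{exam}{Example}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\Pic}{\operatorname{Pic}}

\title[Cusped ball quotients and spin symplectic $4$-manifolds]
{Cusped Ball Quotients and the geography of symplectic $4$-manifolds with divisible canonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Chern numbers of closed spin symplectic $4$-manifolds in the whole region $0\le c_1^2\le 9\chi_h$, including the Bogomolov-Miyaoka-Yau line. Rokhlin's congruence turns out to be the only restriction. For infinitely many integers $d$, we solve the same problem for symplectic $4$-manifolds whose canonical class is divisible by $d$. The examples come from cyclic branched covers of abelian surfaces that compactify complex ball quotients. We close up the cusps with a torus bundle over a surface, in a way that preserves both the equality $c_1^2=3c_2$ and the divisibility of the logarithmic canonical class. Our manifolds have infinite fundamental groups.
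\end{abstract}

\maketitle

\section{Introduction}

The symplectic geography problem asks which pairs of integers are the Chern numbers of closed minimal symplectic $4$-manifolds. Its difficult part is the region of positive signature, between the line $c_1^2=8\chi_h$ and the Bogomolov-Miyaoka-Yau (BMY) line $c_1^2=9\chi_h$. Akhmedov, Sakall{\i} and Yeung \cite{ASY} entered this region by summing compact ball quotients with other symplectic $4$-manifolds along surfaces of genus $5$ and $9$. Every such sum moves away from the BMY line, and their examples are nonspin.

In this article we start from ball quotients with cusps, and we glue along the cusps. This can be done without leaving the BMY line and with control of the canonical class. It settles the spin geography problem in the entire expected range, provided that no condition is placed on the fundamental group.

We first set up some notation. All $4$-manifolds are oriented, and they are closed and connected unless they appear as pieces in a gluing. We write $e$ for the Euler characteristic and $\sigma$ for the signature, and put
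\[
\chi_h=(e+\sigma)/4,\qquad c_1^2=2e+3\sigma .
\]
Then $\sigma=c_1^2-8\chi_h$. The canonical class $K_X$ of a symplectic $4$-manifold $X$ is \emph{divisible by $d$} if it lies in $dH^2(X;\Z)$. For $d=2$ this means that $X$ is spin. For $d\ge2$ it forces $X$ to be minimal.

\begin{theo}\label{thm:spin}
Let $\chi$ and $c$ be integers with $0\le c\le9\chi$. There is a spin symplectic $4$-manifold with $\chi_h=\chi$ and $c_1^2=c$ if and only if $c\equiv8\chi\pmod{16}$. Each such pair is realized by infinitely many homotopy types.
\end{theo}

A minimal symplectic $4$-manifold that is not ruled has $c_1^2\ge0$ \cite{Liu}, and the symplectic BMY conjecture predicts that it has $c_1^2\le9\chi_h$. If the conjecture holds, Theorem~\ref{thm:spin} therefore lists the Chern numbers of all spin symplectic $4$-manifolds other than the irrational ruled ones.

For general $d$, call a pair of integers $(\chi,c)$ with $0\le c\le9\chi$ \emph{$d$-admissible} if
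\[
\begin{array}{ll}
d^2\mid c & \text{when $d$ is odd},\\[2pt]
2d^2\mid c\ \text{ and }\ c\equiv8\chi\pmod{16} & \text{when $d$ is even}.
\end{array}
\]
These congruences hold whenever $K_X$ is divisible by $d$. Indeed, if $K_X=dA$ then $c_1^2=d^2A^2$. If $d$ is even then $X$ is spin, so $A^2$ is even, and $16\mid\sigma$ by Rokhlin's theorem.

Throughout the paper, $m$ denotes a positive integer all of whose prime factors are congruent to $1$ modulo $3$. We allow $m=1$.

\begin{theo}\label{thm:div}
In each of the following cases there are symplectic $4$-manifolds, of infinitely many homotopy types, with $\chi_h=\chi$, $c_1^2=c$ and canonical class divisible by $d$.
\begin{itemize}
\item[(i)] $d=3m$ or $d=6m$, and $(\chi,c)$ is any $d$-admissible pair.
\item[(ii)] $d\ge1$ is arbitrary, $0\le c\le9\chi$, $\chi$ is even, and $18d^3\mid c$.
\end{itemize}
\end{theo}

Thus for $d=2,3,6,21,39,42,57,\dots$ the elementary congruences are the only obstructions on or below the BMY line. On the line itself more can be said.

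\begin{theo}\label{thm:line}
Let $d$ be one of $m$, $2m$, $3m$, $6m$, and let $(\chi,9\chi)$ be $d$-admissible with $\chi>0$. Then there are aspherical symplectic $4$-manifolds, of infinitely many homotopy types, with $\chi_h=\chi$, $c_1^2=9\chi$ and canonical class divisible by $d$. None of them is orientation-preservingly homotopy equivalent to a complex surface.
\end{theo}

For example, there are aspherical spin symplectic $4$-manifolds with $\sigma=16$ and $e=48$. Whether the BMY line contains symplectic $4$-manifolds with no complex structure is the question that motivates the recent work of Baykur, Stipsicz and Szab\'o \cite{BSS}. Theorem~\ref{thm:line} shows that it does, even in the spin case.

Let us compare with earlier results, which mostly concern simply connected manifolds. Park and Szab\'o \cite{PS} solved the spin problem in negative signature. Regions of positive signature were filled in \cite{JP,AP,APU}, and most recently by Fushida-Hardy, Harris and Park \cite{FHP}, who used the surfaces of Roulleau and Urz\'ua \cite{RU}. In these works the distance to the BMY line is unbounded as the signature grows. The geography problem with divisible canonical class was studied by Hamilton \cite{Ham}.

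We emphasize what is not proved here. The manifolds that we construct in positive signature have infinite fundamental groups, so our theorems do not solve the simply connected geography problem. They also do not decide the symplectic BMY conjecture. For $d$ other than $2$, $3m$ and $6m$, we realize only part of the admissible pairs.

The starting configuration of elliptic curves, and the use of covers branched along it, are due to Hirzebruch \cite{Hi}. Gluing aspherical $4$-manifolds from geometric pieces along cusps is discussed in \cite[Chapter 7]{Hil}. Our symplectic forms combine Thurston's argument for fibrations \cite{Th} with a change of the form on a collar, in the spirit of \cite{El}.

The paper is arranged as follows. Section~\ref{sec:covers} constructs cusped ball quotients of small volume with divisible logarithmic canonical class. Section~\ref{sec:sums} follows the canonical class through symplectic sums along tori. In Section~\ref{sec:cusps} we close up cusps symplectically, and in Section~\ref{sec:line} we apply this to obtain building blocks on the BMY line. The three theorems are proved in Section~\ref{sec:proofs}.

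\section{Cusped ball quotients with divisible logarithmic canonical class}\label{sec:covers}

\subsection{Hirzebruch's configuration of elliptic curves}

Let $\zeta=e^{\pi i/3}$ and $\Lambda=\Z[\zeta]^2$. Use coordinates $(z,w)$ on $\C^2$, and consider the linear forms
\[
\ell_1=w,\qquad \ell_2=z,\qquad \ell_3=w-z,\qquad \ell_4=w-\zeta z .
\]
The line $\ell_i=0$ projects to an elliptic curve $C_i$ in $\C^2/\Lambda$. Any two of the $\ell_i$ form a basis of the dual $\Z[\zeta]$-module. Hence any two of the $C_i$ meet only at the origin, and they do so transversally. After the origin is blown up, the $C_i$ become disjoint curves of self-intersection $-1$.

The complement of these four curves is the quotient of the complex $2$-ball by a torsion-free lattice, and the curves compactify its cusps \cite{Hi,Ho}; see also \cite{DS}. We need this fact only in Theorem~\ref{thm:line}, and only in the following form: the complement is aspherical, and the boundary of a tubular neighborhood of each curve is $\pi_1$-injective in it.

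For a sublattice $\Lambda'\subset\Lambda$ of finite index, $H^2(\C^2/\Lambda';\Z)$ is the group of integral alternating forms on $\Lambda'$. The class of the preimage of $C_i$ is
\[
\alpha_i(u,v)=\langle\ell_i(u),\ell_i(v)\rangle,\qquad\text{where}\quad
\langle a,b\rangle=\frac{\bar ab-a\bar b}{\zeta-\bar\zeta}.
\]
We use the same symbol $\alpha_i$ for this divisor and for its pull-backs. Put $\Theta=\alpha_1+\alpha_2+\alpha_3+\alpha_4$. On $\C^2/\Lambda$ we have $\Theta^2=12$.

Let $N$ be the index of $\Lambda'$. Let $Y$ be the blow-up of $\C^2/\Lambda'$ at the $N$ preimages of the origin, with total exceptional divisor $E$. Let $D_i'=\alpha_i-E$ be the proper transform of the preimage of $C_i$, and put $D'=\sum D_i'$. This is a disjoint union of elliptic curves of negative self-intersection. Since $K_Y=E$, we have
\begin{equation}\label{eq:logK}
K_Y+D'=\Theta-3E=\alpha_1+D_2'+D_3'+D_4'
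\end{equation}
in $\Pic(Y)$. In particular $(K_Y+D')^2=3N$, while $e(Y)=N$.

\subsection{Cyclic covers}

If a finite group $G$ acts on a surface $Z$, we write $\Pic^G(Z)$ for the group of $G$-equivariant holomorphic line bundles.

\begin{lemm}\label{lem:cover}
Let $q\ge1$, and let $\nu_1,\dots,\nu_4\in\Z/q$ have sum zero, with $\nu_2,\nu_3,\nu_4$ units. Suppose that $\alpha_1$ and $\sum\nu_i\alpha_i$ vanish modulo $q$ on $\Lambda'$. Then there is a connected smooth cyclic cover $p\colon Z\to Y$ with group $G=\Z/q$, unramified outside $D'$, with the following properties.
\begin{enumerate}
\item The reduced preimage $D$ of $D'$ is a disjoint union of elliptic curves of negative self-intersection. Each of them is an unramified cover of its image.
\item $e(Z)=Nq$ and $(K_Z+D)^2=3Nq$.
\item $K_Z+D$ is divisible by $q$ in $\Pic^G(Z)$. If $3\nmid q$ and $\Theta$ vanishes modulo $3$ on $\Lambda'$, then it is divisible by $3q$.
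\item If $3\mid Nq$, then $12\mid D^2$.
\end{enumerate}
\end{lemm}

\begin{proof}
A line bundle on $Y$ whose Chern class is divisible by an integer is itself divisible by that integer. This follows from the Lefschetz theorem on $(1,1)$-classes, since $H^2(Y;\Z)$ is torsion-free and $\Pic^0(Y)$ is divisible.

Represent the $\nu_i$ by nonnegative integers. The divisor
\[
\sum\nu_iD_i'=\sum\nu_i\alpha_i-\Big(\sum\nu_i\Big)E
\]
is then divisible by $q$ in $\Pic(Y)$. Let $Z$ be the normalization of the associated cyclic cover. The components of $D'$ are smooth and disjoint, so near $D_i'$ the cover is the normalization of $t^q=x^{\nu_i}$. Thus $Z$ is smooth and (1) holds. The cover is totally ramified along $D_2'$, $D_3'$ and $D_4'$, so it is connected.

The logarithmic ramification formula gives $K_Z+D=p^*(K_Y+D')$ in $\Pic^G(Z)$. Since elliptic curves have Euler characteristic zero, (2) follows.

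For (3), pull back the last expression in \eqref{eq:logK}. The term $\alpha_1$ is divisible by $q$ already on $Y$. For $i=2,3,4$, the divisor $p^*D_i'$ is $q$ times a $G$-invariant divisor. This gives divisibility by $q$. Under the additional hypothesis, $\Theta-3E$ is divisible by $3$ on $Y$, and an element of an abelian group that is divisible by two coprime integers is divisible by their product.

Finally, adjunction gives $K_Z\cdot D=-D^2$, so $K_Z^2=3Nq+D^2$. By Noether's formula $12$ divides $K_Z^2+e(Z)=4Nq+D^2$, which proves (4).
\end{proof}

\begin{prop}\label{prop:pairs}
In each of the following cases, Lemma~\ref{lem:cover} yields a pair $(Z,D)$ with $(K_Z+D)^2=3e(Z)$ and $12\mid D^2$, such that $K_Z+D$ is divisible by $d$ in $\Pic^G(Z)$.
\begin{itemize}
\item[(a)] $d=3m$ and $e(Z)=3m^2$.
\item[(b)] $d=6m$ and $e(Z)=24m^2$.
\item[(c)] $d\ge1$ is arbitrary and $e(Z)=3d^3$.
\end{itemize}
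\end{prop}

\begin{proof}
We use three kinds of sublattices.

\emph{The lattice $\Lambda_0$.} The Pfaffian of $\Theta$ is $\Theta^2/2=6$, so the radical of $\Theta$ on $\Lambda/3\Lambda$ has dimension at least $2$. A hyperplane containing a $2$-dimensional subspace of the radical is isotropic. Its preimage $\Lambda_0\subset\Lambda$ has index $3$, and $\Theta$ vanishes on it modulo $3$.

\emph{The lattices $\Lambda_1(q)$.} Take $\nu=(1,1,-1,-1)$. The vector $u=(1,0)$ lies in the radical of $\alpha_1$. Its orthogonal complement with respect to $\sum\nu_i\alpha_i$ is a primitive sublattice of rank at least $3$ that contains $u$. Choose $v$ in it so that $\Z u+\Z v$ is primitive of rank $2$. Then
\[
\Lambda_1(q)=\Z u+\Z v+q\Lambda
\]
has index $q^2$ and satisfies the hypothesis of Lemma~\ref{lem:cover} modulo $q$.

\emph{The lattices $\Lambda_2(m)$.} By our assumption on $m$, there is $r\in\Z/m$ with $r^2-r+1=0$. Then $r(1-r)=1$ and $(2r-1)^2=-3$, so $r$, $1-r$ and $2r-1$ are units. Let $a\mapsto a^+$ and $a\mapsto a^-$ be the ring homomorphisms $\Z[\zeta]\to\Z/m$ sending $\zeta$ to $r$ and to $1-r$. They are exchanged by complex conjugation, so
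\[
(2r-1)\,\alpha_i\equiv\ell_i^-\wedge\ell_i^+\pmod m .
\]
Let $\Lambda_2(m)$ be the sublattice of index $m$ defined by $w^+=0$. On it,
\[
\ell_1^+=0,\qquad \ell_2^+=z^+,\qquad \ell_3^+=-z^+,\qquad \ell_4^+=-rz^+ .
\]
Hence $\alpha_1\equiv0$ there, and
\[
(2r-1)\sum\nu_i\alpha_i\equiv\big((\nu_2+\nu_3+\nu_4)z^--(\nu_3+r\nu_4)w^-\big)\wedge z^+ .
\]
This vanishes for $\nu=(0,\,r-1,\,-r,\,1)$. So the hypothesis of Lemma~\ref{lem:cover} holds modulo $m$.

For (a), take $\Lambda'=\Lambda_0\cap\Lambda_2(m)$ and $q=m$, so that $N=3m$. For (b), take $\Lambda'=\Lambda_0\cap\Lambda_1(2)\cap\Lambda_2(m)$ and $q=2m$, so that $N=12m$. Here the tuples $\nu$ modulo $2$ and modulo $m$ are combined by the Chinese remainder theorem. For (c), take $q=d$ and any sublattice $\Lambda'$ of index $3$ in $\Lambda_1(d)$.
\end{proof}

\section{Symplectic sums along tori and the canonical class}\label{sec:sums}

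Let $T$ be a symplectic torus in a symplectic $4$-manifold $X$, with a framing of its normal bundle. The translation-invariant trivializations of the tangent bundle of a torus form a homotopy class that is preserved by orientation-preserving diffeomorphisms. Together with the framing, this class trivializes the canonical bundle over a tubular neighborhood $\nu T$. We obtain a relative class
\[
K_{X,T}\in H^2(X,\nu T;\Z)
\]
that maps to $K_X$. Let $[T']\in H^2(X,\nu T;\Z)$ be the Poincar\'e dual of a push-off of $T$ given by the framing.

\begin{defi}
The pair $(X,T)$ is a \emph{$d$-block of type $n\in\Z$} if $K_{X,T}-n[T']$ is divisible by $d$.
\end{defi}

\begin{exam}\label{ex:E1}
The rational elliptic surface $E(1)$ has $(\chi_h,c_1^2)=(1,0)$. Its canonical bundle is the pull-back of $\mathcal O(-1)$ from the base. Take for $T$ a regular fiber, framed by the fibration. Then $E(1)$ is a $d$-block of type $-1$ for every $d$.
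\end{exam}

\begin{exam}\label{ex:product}
The product $X=\Sigma_2\times\Sigma_2$ of two genus $2$ surfaces has $(\chi_h,c_1^2)=(1,8)$, and $K_X=2A$ for an integral class $A$. A product $T$ of two nonseparating curves is a homologically essential Lagrangian torus. It becomes symplectic after a small perturbation of the form \cite[Lemma 1.6]{Go}.

Since $A$ vanishes on $T$, it has a relative lift $\tilde A$, and $K_{X,T}=2\tilde A+\delta\rho$ for some $\rho\in H^1(T;\Z)$. Here $\delta$ is the coboundary map of the pair. Changing the framing by a class in $H^1(T;\Z)$ changes $K_{X,T}$ by its coboundary, up to sign. So for a suitable framing, $\Sigma_2\times\Sigma_2$ is a $2$-block of type $0$.
\end{exam}

\begin{lemm}\label{lem:sum}
Let $(X_i,T_i)$, $1\le i\le t$, be $d$-blocks of types $n_i$, where $t\ge0$. Assume that $d$ is odd or that $\sum n_i$ is even. Then there are symplectic $4$-manifolds $X$ with arbitrarily large $b_1$ and with $K_X$ divisible by $d$, such that
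\[
\chi_h(X)=\sum\chi_h(X_i),\qquad c_1^2(X)=\sum c_1^2(X_i).
\]
\end{lemm}

\begin{proof}
Rescale the forms so that all the $T_i$ have the same area. Using the given framings, form the symplectic sum \cite{Go} of the $X_i$ with $\mathbb T^2\times\Sigma_h$ along $t$ distinct fibers $\mathbb T^2\times\{x_i\}$. The Euler characteristic and the signature add. Collapsing the pieces $X_i\setminus\nu T_i$ gives a map $X\to\Sigma_h$ that is onto on $\pi_1$, so $b_1(X)\ge2h$.

Let $u$ be a complex coordinate on $\Sigma_h$ centered at $x_i$. On the neck, the normal coordinate of $T_i$ is a multiple of $1/u$. So the trivialization that defines $K_{X_i,T_i}$ corresponds to the $1$-form $du/u^2$ on the base. A meromorphic $1$-form on $\Sigma_h$ with $t$ double poles has $2h-2+2t$ zeros. Therefore
\[
K_X=\sum K_{X_i,T_i}+(2h-2+2t)[F],
\]
where $[F]$ is dual to a fiber and the relative classes are extended by zero. Modulo $d$, this is $\big(\sum n_i+2h-2+2t\big)[F]$. By our assumption, the coefficient is divisible by $d$ for infinitely many $h$.
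\end{proof}

\section{Closing up cusps with torus bundles}\label{sec:cusps}

In this section, $Z$ is a smooth projective surface and $D=T_1\sqcup\dots\sqcup T_l$ is a nonempty disjoint union of elliptic curves with $T_j^2=-k_j<0$. Let $B$ be the complement of an open tubular neighborhood of $D$. Its boundary components are circle bundles $N_j\to T_j$.

By adjunction, $K_Z+D$ restricts on $T_j$ to the cotangent bundle of $T_j$, which a nonzero holomorphic $1$-form trivializes. This defines a relative Chern class
\[
\lambda\in H^2(Z,D;\Z)=H^2(B,\partial B;\Z),\qquad \lambda^2=(K_Z+D)^2 .
\]
Choose an oriented essential simple closed curve $\gamma_j\subset T_j$ for each $j$. Let $F_j\subset N_j$ be the torus lying over $\gamma_j$, oriented by the meridian of $T_j$ followed by $\gamma_j$.

\begin{prop}\label{prop:glue}
Suppose that $12$ divides $\sum k_j$, and that some class in $H^2(B;\R)$ takes the value $1$ on every $F_j$. Then there is a closed symplectic $4$-manifold $X=B\cup P$, where $P$ is a torus bundle over a compact connected surface with boundary, such that the fibers of $P$ are symplectic and each $F_j$ is a fiber. If $T$ is an interior fiber, framed by the bundle, then
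\begin{equation}\label{eq:K}
K_{X,T}=\lambda+n[T']
\end{equation}
for some $n\in\Z$, where $\lambda$ is extended by zero. Moreover, $e(X)=e(Z)$ and $c_1^2(X)=(K_Z+D)^2$.
\end{prop}

\begin{proof}
\emph{Step 1: the ends of $B$.} Fix $j$ and drop it from the notation. Write $N$ as the quotient of $\R^3$ by the three maps sending $(x,y,z)$ to
\[
(x+1,y,z),\qquad(x,y,z+1),\qquad(x,y+1,z+kx).
\]
The form $\theta=dz-ky\,dx$ descends to $N$ and satisfies $d\theta=k\,dx\wedge dy$. It is a connection form on the circle bundle $N\to\R^2/\Z^2$, whose Euler number is $-k$. Identify the elliptic curve with $\R^2/\Z^2$, preserving orientation, so that $\gamma$ is the $x$-circle.

The map $y\colon N\to\R/\Z$ is a torus bundle with fiber $F$, oriented by $\theta\wedge dx$. Its monodromy is $M^k$, where $M$ is an elementary unipotent matrix that does not depend on $j$. The group $H^2(N;\R)$ has the basis $\theta\wedge dx$, $\theta\wedge dy$.

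Fix a K\"ahler form on $Z$. By the symplectic neighborhood theorem, a punctured neighborhood of the elliptic curve is symplectomorphic to $N\times(f_0,f_2)$ with the form $d(f\theta)$. Here $f$ is the interval coordinate, $f_0>0$, and the curve is recovered by collapsing the circles at $f=f_0$. We take the corresponding boundary component of $B$ to be a level $f=f_1$, with $f_0<f_1<f_2$.

\smallskip
\emph{Step 2: the torus bundle.} The abelianization of $SL_2(\Z)$ is $\Z/12$, so $M^{k_1+\dots+k_l}$ is a product of commutators. Hence there is a linear torus bundle $\pi\colon P\to S$ over a compact connected oriented surface whose boundary is the union of the fibered manifolds $N_j$, with $\partial S$ oriented by $dy$. Add to $S$ one more handle, with monodromies $-I$ and $I$. Then the monodromy fixes no nonzero class in $H^1(F;\R)$.

Let $X$ be the union of $P$, $B$ and collars $N_j\times[0,3]$. The collar coordinate is called $s$; the end $s=0$ is glued to $P$ and the end $s=3$ to $B$. On a collar, the orientation of $B$ is given by
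\[
\mathrm{vol}=ds\wedge\theta\wedge dx\wedge dy=(\theta\wedge dx)\wedge(ds\wedge dy).
\]
This agrees with the orientation of $P$ by fiber and base. Clearly $e(X)=e(B)=e(Z)$.

\smallskip
\emph{Step 3: a closed form that is positive on the fibers.} By the choice of monodromy, $H^1(P;\R)=\pi^*H^1(S;\R)$. Its image in $H^1(\partial P;\R)$ consists of the classes $\sum c_j\,dy_j$ with $\sum c_j=0$. By Poincar\'e-Lefschetz duality, the kernel of $H_2(\partial P;\R)\to H_2(P;\R)$ is therefore spanned by the differences $F_i-F_j$. So a class in $H^2(\partial P;\R)$ extends over $P$ as soon as it takes the same value on all the $F_j$.

Our hypothesis and the Mayer-Vietoris sequence now give a class in $H^2(X;\R)$ with value $1$ on the fibers. Represent it by a closed form $\tau_0$ that equals
\[
\theta\wedge(dx+b_j\,dy),\qquad b_j\in\R,
\]
on a neighborhood of the $j$-th collar.

We next apply Thurston's argument \cite{Th}. Cover $S$ by a neighborhood $U_0$ of $\partial S$, over which $\tau_0$ has the above form, and by interior disks $U_a$. Over $U_a$, choose a $1$-form $\beta_a$ such that $\tau_0+d\beta_a$ is the standard area form of the fiber. Put $\beta_0=0$, let $\{\psi_a\}$ be a subordinate partition of unity, and set
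\[
\tau=\tau_0+\sum_a d\big((\psi_a\circ\pi)\,\beta_a\big).
\]
This closed form is positive on every fiber of $P$, and it agrees with $\tau_0$ on the collars.

\smallskip
\emph{Step 4: the symplectic form.} On each collar choose a nondecreasing function $f(s)$ that vanishes near $s=0$, equals $f_1+s-3$ near $s=3$, and satisfies $ff'>0$ on $[1,3]$. Let $\Omega$ be the closed form on $X$ that equals the K\"ahler form on $B$, equals $d(f\theta)$ on the collars, and vanishes on $P$.

Choose also $g(s)\ge0$ that is positive on $[0,2]$, equals $1$ near $s=0$, and vanishes near $s=3$. Let $\beta$ be the closed form that vanishes on $B$, equals $g\,ds\wedge dy$ on the collars, and is the pull-back of an area form of $S$ on $P$. Define
\[
\omega=\Omega+\beta+\varepsilon\tau .
\]
On $B$, this is a small perturbation of the K\"ahler form. On $P$, we have $\omega^2=2\varepsilon\,\beta\wedge\tau+\varepsilon^2\tau^2$, which is positive for small $\varepsilon>0$. On a collar, the products $\Omega\wedge\beta$, $\Omega\wedge\tau$, $\beta^2$ and $\tau^2$ all vanish, and
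\[
\tfrac12\,\omega^2=(k_jff'+\varepsilon g)\,\mathrm{vol}>0 .
\]
Thus $\omega$ is symplectic for small $\varepsilon>0$, and the fibers of $P$ are symplectic.

\smallskip
\emph{Step 5: the canonical class.} Call a tensor on a collar \emph{invariant} if its coefficients in the coframe $ds,\theta,dx,dy$ depend only on $s$. The form $\omega$ is invariant, so we may choose an invariant compatible almost complex structure on each collar. The canonical bundle then has invariant trivializations. Any two of them differ by a function of $s$, so they are homotopic. We use them to split $K_{X,T}$ into a relative class on $B$ and a relative class on $P$.

Over $\partial B$, the tangent bundle of $Z$ is the sum of the horizontal line, pulled back from $T_j$, and the normal line. The bundle $\mathcal O(D)$ is the normal line, and its canonical section is the radial vector $\partial_s$. Thus the trivialization that defines $\lambda$ is dual to the wedge product of $\partial_s$ with the horizontal lift of $\partial_x$. This is invariant. The perturbation by $\varepsilon\tau$ is invariant near $\partial B$ and does not change the relative class. So the contribution of $B$ is $\lambda$.

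On $P$, the anticanonical bundle is the tensor product of the vertical tangent bundle and $\pi^*TS$. Since $P$ is a linear torus bundle, its vertical tangent bundle is also pulled back from $S$. Along $\partial P$, the invariant trivialization $\partial_z\otimes\partial_s$ is pulled back from $\partial S$, because the boundary monodromy fixes $\partial_z$. The trivialization over $\nu T$ is pulled back from the base as well. So the contribution of $P$ is the pull-back of a relative class on $S$, and hence a multiple of $[T']$. This proves \eqref{eq:K}.

The classes $\lambda$ and $[T']$ have disjoint supports, and $[T']^2=0$. Therefore $c_1^2(X)=\lambda^2=(K_Z+D)^2$.
\end{proof}

\section{Construction of building blocks on the Bogomolov-Miyaoka-Yau line}\label{sec:line}

We now choose the curves $\gamma_j$ for the pairs of Proposition~\ref{prop:pairs}. They must meet two requirements. The hypothesis of Proposition~\ref{prop:glue} has to hold, and $\lambda$ has to be a multiple of the fiber class modulo $d$. We will see that the first follows from a genericity condition and the second from a congruence condition, so both can be met.

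\begin{prop}\label{prop:blocks}
Let $d$ and $(Z,D)$ be as in one of the three cases of Proposition~\ref{prop:pairs}. Then the $\gamma_j$ can be chosen so that Proposition~\ref{prop:glue} applies and produces a $d$-block $W=B\cup P$. The pair $(\chi_h(W),c_1^2(W))$ is
\[
\text{\rm(a)}\ \ (m^2,\,9m^2),\qquad
\text{\rm(b)}\ \ (8m^2,\,72m^2),\qquad
\text{\rm(c)}\ \ (d^3,\,9d^3).
\]
In case {\rm(b)}, the type of $W$ is odd.
\end{prop}

\begin{proof}
\emph{The congruence condition.} Let $L$ be a $G$-equivariant line bundle with an equivariant isomorphism $L^{\otimes d}\cong K_Z+D$. The $d$-th roots in $L|_{T_j}$ of a nonzero holomorphic $1$-form on $T_j$ form a $\Z/d$-cover of $T_j$. Let $\rho_j\in H^1(T_j;\Z/d)$ be its class. The collection $\rho=(\rho_j)$ is $G$-invariant.

The bundle $L$ has degree zero on each $T_j$, so it has a smooth trivialization $\xi$ over $D$. The section $\xi^d$ differs from the holomorphic $1$-forms by a map $D\to\C^*$, whose class reduces to $\pm\rho$ modulo $d$. Comparing relative Chern classes gives
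\begin{equation}\label{eq:rho}
\lambda\equiv\pm\delta\rho\pmod d .
\end{equation}

Call $\gamma_j$ \emph{adapted} if $\rho_j$ is a multiple of the Poincar\'e dual of $\gamma_j$. There is a basis $\eta,\eta'$ of $H^1(T_j;\Z)$ such that $\rho_j$ is a multiple of $\eta$. The curves dual to the primitive classes $\eta+ad\,\eta'$, $a\in\Z$, are all adapted. Hence adapted curves occur in infinitely many directions.

We choose an adapted curve on one component in each $G$-orbit, and move it to the other components by $G$. The stabilizer of a component acts on it by translations, so this is well defined on homology. All the resulting curves are adapted, since $\rho$ is invariant.

The coboundary of the dual of $\gamma_j$ is Poincar\'e dual in $B$ to $\pm F_j$. In any manifold given by Proposition~\ref{prop:glue}, $F_j$ is a fiber of $P$. So \eqref{eq:K} and \eqref{eq:rho} show that this manifold is a $d$-block.

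\smallskip
\emph{The genericity condition.} The $G$-orbits of components of $D$ correspond to the components $C$ of $D'\subset Y$. Our choice determines an essential simple closed curve $\gamma_C$ on each $C$, a multiple of which is homologous to the image of $\gamma_j$. If $C\subset D_i'$, then the class of $\gamma_C$ lies in the plane
\[
V_i=\ker\ell_i\subset\Lambda\otimes\Q=H_1(Y;\Q).
\]
The determinant is a multilinear form on $V_1\times V_2\times V_3\times V_4$. It is nonzero on the vectors $(1,0)$, $(0,1)$, $(\zeta,\zeta)$, $(1,\zeta)$. Since infinitely many directions are available in each factor, we can choose the adapted curves so that the $\gamma_C$ span $H_1(Y;\Q)$.

Let $B'$ be the exterior of $D'$ in $Y$, so that we may take $B=p^{-1}(B')$. Let $F_C\subset\partial B'$ be the torus over $\gamma_C$. We claim that the $F_C$ are linearly independent in $H_2(B';\R)$.

Suppose that $\sum c_C[F_C]=0$. By duality, there is a class $\eta\in H^1(B';\R)$ whose restriction to the boundary component over $C$ is $\pm c_C$ times the pull-back of the dual of $\gamma_C$. The meridians of $D'$ are torsion in homology, because $C^2\neq0$. Hence $\eta$ comes from $H^1(Y;\R)$. It vanishes on every $\gamma_C$, so it is zero. Thus all $c_C=0$, as claimed.

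If $T_j$ lies over $C$, then $p_*[F_j]$ is a nonzero multiple of $[F_C]$. This multiple depends only on $C$, because the curves were chosen equivariantly. By the claim, some class in $H^2(B';\R)$ takes the value $1$ on every $p_*[F_j]$. Its pull-back to $B$ is the class required in Proposition~\ref{prop:glue}. The other hypothesis of that proposition holds because $\sum k_j=-D^2$ is divisible by $12$.

\smallskip
\emph{The invariants.} We obtain a $d$-block $W$ with $e(W)=e(Z)$ and $c_1^2(W)=3e(Z)$. Hence $\chi_h(W)=\sigma(W)=e(Z)/3$, which gives the listed values.

In case (b), $d$ is even. If the type of $W$ were even, then $K_W$ would be divisible by $2$, and $W$ would be spin. But $\sigma(W)=8m^2$ with $m$ odd, which contradicts Rokhlin's theorem.
\end{proof}

\section{Constructions of spin symplectic $4$-manifolds and of manifolds with divisible canonical class}\label{sec:proofs}

Denote the blocks of Proposition~\ref{prop:blocks} by $W_a(m)$, $W_b(m)$ and $W_c(d)$. In each proof below we list blocks with the required total invariants and apply Lemma~\ref{lem:sum}. The first Betti number can be made arbitrarily large, so infinitely many homotopy types always occur.

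\subsection{Spin manifolds}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
The congruence is necessary by Rokhlin's theorem. Conversely, suppose that $0\le c\le9\chi$, and write $c-8\chi=16s$ with $s\in\Z$.

If $s\ge0$, then $16s\le\chi$. Take $2s$ copies of $W_b(1)$ and $\chi-16s$ copies of $\Sigma_2\times\Sigma_2$. The total invariants are
\[
2s\,(8,72)+(\chi-16s)\,(1,8)=(\chi,c).
\]
If $s<0$, take $c/8$ copies of $\Sigma_2\times\Sigma_2$ and $-2s$ copies of $E(1)$. The total invariants are again $(\chi,c)$.

All these manifolds are $2$-blocks, and in both cases the sum of their types is even. Lemma~\ref{lem:sum} gives symplectic manifolds with even canonical class, and these are spin.
\end{proof}

\subsection{Higher divisibility}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
Let $d=3m$. An admissible pair has $c=9m^2j$ with $j\ge0$, and $i=\chi-m^2j\ge0$. Take $j$ copies of $W_a(m)$ and $i$ copies of $E(1)$. Since $d$ is odd, Lemma~\ref{lem:sum} applies.

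Let $d=6m$. An admissible pair has $c=72m^2j$ with $j\ge0$, and $i=\chi-8m^2j\ge0$. The congruence
\[
c-8\chi=8m^2j-8i\equiv0\pmod{16}
\]
says that $i+j$ is even. Take $j$ copies of $W_b(m)$ and $i$ copies of $E(1)$. Each of these blocks has odd type, so the sum of the types is even. This proves (i).

In (ii), the integers $j=c/(9d^3)$ and $i=\chi-d^3j$ are nonnegative and even. Take $j$ copies of $W_c(d)$ and $i$ copies of $E(1)$. The sum of the types is even, and Lemma~\ref{lem:sum} applies once more.
\end{proof}

\subsection{Manifolds on the BMY line}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Since $m$ is prime to $6$, an $m$-admissible pair $(\chi,9\chi)$ has $m^2\mid\chi$, and so it is $3m$-admissible. Similarly, a $2m$-admissible pair $(\chi,9\chi)$ has $16m^2\mid\chi$, and so it is $6m$-admissible. We may therefore assume that $d=3m$ or $d=6m$.

On the BMY line, the previous proof uses no copies of $E(1)$. The resulting manifold $X$ is a union of copies of $B$ and of one torus bundle over a compact surface of positive genus with boundary. The interior of $B$ is a finite unramified cover of Hirzebruch's ball quotient. So all the pieces are aspherical, with $\pi_1$-injective boundary components. It follows that $X$ is aspherical and that the pieces are $\pi_1$-injective in $X$. In particular, a torus fiber gives a subgroup $\Z^2\subset\pi_1(X)$.

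A complex surface that is orientation-preservingly homotopy equivalent to $X$ would satisfy $c_1^2=3c_2>0$. By the Enriques-Kodaira classification and the equality case of the BMY inequality \cite{BHPV,Yau}, it would be $\CP$ or a compact ball quotient. The fundamental group of $\CP$ is trivial, and that of a closed negatively curved manifold contains no copy of $\Z^2$. This contradiction completes the proof.
\end{proof}

\begin{rem}
The restriction on $d$ in Theorem~\ref{thm:div}(i) comes only from Proposition~\ref{prop:pairs}. Cases (a) and (b) there realize the smallest positive value of $c_1^2$ allowed by the congruences, namely $d^2$ and $2d^2$. For a prime that does not split in $\Z[\zeta]$, the lattice $\Lambda_2$ is not available. We do not know whether every $d$-admissible pair is realized for every $d$.
\end{rem}

\end{document}
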